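\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title[Free curves and volumes of Fano threefolds]{Free rational curves and the volumes of singular Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

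\begin{abstract}
We give a short proof of Lai's bound for the anticanonical volume of an $\epsilon$-klt log $\QQ$-Fano threefold. The proof needs neither $\QQ$-factoriality nor Picard number one. Using free rational curves, we show that a large volume forces a non-klt center which is a divisor and moves in a linear pencil. The bound is then read off from one member of the pencil. No subadjunction and no minimal model program in dimension three are used.
\end{abstract}
\maketitle

All varieties are defined over $\CC$, and our terminology is that of \cite{KM}. We begin by fixing the class of pairs to be studied.

\begin{definition}
Let $X$ be a normal projective variety and $\Delta$ an effective $\QQ$-divisor with $K_X+\Delta$ $\QQ$-Cartier. For $0<\epsilon<1$, we call $(X,\Delta)$ \textbf{$\epsilon$-klt} if every prime divisor on or over $X$ has discrepancy greater than $-1+\epsilon$. We call it \textbf{log $\QQ$-Fano} if $-(K_X+\Delta)$ is ample, and \textbf{weak log $\QQ$-Fano} if $-(K_X+\Delta)$ is nef and big. For surfaces we say del Pezzo in place of $\QQ$-Fano.
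\end{definition}

An upper bound for the volume $(-(K_X+\Delta))^{\dim X}$ is a basic step in proving that a class of Fano varieties is bounded. For Fano manifolds, such bounds were obtained from rational curves of low degree in \cite{Nadel} and \cite{KMM}. For $\epsilon$-klt Fano varieties, boundedness is the Borisov-Alexeev-Borisov Conjecture, now a theorem of Birkar \cite{B19,B21}. Before that, Lai \cite{Lai} had given effective volume bounds for surfaces and for $\QQ$-factorial threefolds of Picard number one. This paper gives a simple proof of Lai's results. The first of them concerns surfaces.

\begin{thmA}[Theorem \ref{I}]
Every $\epsilon$-klt weak log del Pezzo surface $(X,\Delta)$ has
\[
(K_X+\Delta)^2\leq\max\Big\{9,\frac2\epsilon+6\Big\}\leq\max\Big\{64,\frac8\epsilon+4\Big\},
\]
and the order $1/\epsilon$ cannot be lowered.
\end{thmA}

The last expression is Lai's bound. The optimal bound is due to Jiang \cite{J13}, and the few lines which prove Theorem A below are his argument.

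The threefold bound is expressed through two constants. Let $M=M(2,\epsilon)$ and $R=R(2,\epsilon)$ be any upper bounds for $K_S^2$ and for the Cartier index of $K_S$, respectively, as $S$ runs over the $\epsilon/2$-klt del Pezzo surfaces with $\rho(S)=1$. The plane shows that $M\geq9$ and $R\geq1$. By Theorem A and a theorem of Alexeev and Mori (see Remark \ref{index}), one may take
\begin{equation}\label{constants}
M\leq\max\{64,16/\epsilon+4\},\qquad R\leq2(4/\epsilon)^{128\cdot2^5/\epsilon^5}.\tag{$\Diamond$}
\end{equation}

\begin{thmB}[Theorem \ref{II}]
Every $\epsilon$-klt weak log $\QQ$-Fano threefold $(X,\Delta)$ has
\[
(-(K_X+\Delta))^3\leq\frac14\Big(\frac{24MR}{\epsilon}+12\Big)^3.
\]
If $X$ is $\QQ$-factorial and $\rho(X)=1$, then the same bound holds for $-K_X^3$.
\end{thmB}

The second assertion, without the factor $1/4$, is the main theorem of \cite{Lai}.

Several proofs of threefold volume bounds are known. Lai follows M$^{\rm c}$Kernan \cite{McK} and uses covering families of tigers, a differentiation argument, and two runs of the threefold minimal model program. Jiang \cite{J14} removed the hypothesis on $\rho(X)$ by passing to terminal Mori fiber spaces and using the boundedness of terminal Fano threefolds. Along this route Jiang and Zou \cite{JZ} reached the bound $3200/\epsilon^4$ for $\epsilon<1/3$, whose order is sharp. Bie, Du and Yu \cite{BDY} obtain the sharp order in every dimension, with Birkar's boundedness theorem as an input. These bounds are much smaller than the one given by Theorem B and \eqref{constants}.

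The shortest earlier proof we know, and the closest to ours, is Birkar's \cite[Theorem 1.2]{B22}. It builds a covering family of non-klt centers by tie breaking. As the dimension of the centers is not controlled, it then invokes the adjunction theorem of Hacon, M$^{\rm c}$Kernan and Xu \cite[Theorem 4.2]{HMX} and two further results on that adjunction from \cite[Section 3]{B19}. These rest on Kawamata's subadjunction and on the minimal model program in higher dimensions.

The new point here is that the center can be taken to be a \emph{divisor} (Lemma \ref{sweep} and Proposition \ref{divisor}). We construct one singular divisor and never perturb it, differentiate it, or cut down its centers. The adjunction theory for non-klt centers is replaced by the formula $K_S=K_W|_S$ for a smooth fiber $S$ of a morphism $W\to\PP^1$. The tools that remain are classical: bend and break, Kawamata-Viehweg vanishing and the Connectedness Lemma, and the minimal model program for surfaces.

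The other ideas are borrowed. Bounding the volume by connectedness is the strategy of \cite{McK} and \cite{Lai}, and applying it to two fibers of a fibration also appears in \cite{J14}. Lemma \ref{sweep} is related to the product theorems in \cite{Nadel} and \cite[Chapter 5]{Vie}, and it splits off a vertical divisor as in \cite[Proposition 5.3]{Lai}. Lemma \ref{surface} is a condensed surface version of Steps 4--6 in the proof of \cite[Proposition 2.1]{B22}, and it ends with the estimates of \cite[Propositions 5.13, 5.14]{Lai}. The last step of Proposition \ref{pencil} adapts \cite[Lemma 5.8]{Lai}.

Section 1 collects the standard facts on non-klt loci. Section 2 shows the method on a cone. Section 3 contains the key lemma on free curves. Section 4 treats surfaces, and Section 5 completes the proof of Theorem B.

\section{Non-klt Loci}

Let $\Theta$ be a $\QQ$-divisor, not necessarily effective, on a normal variety $W$, with $K_W+\Theta$ $\QQ$-Cartier. The closed set $\Nklt(W,\Theta)$ is the union of the centers of the divisors of discrepancy at most $-1$. For $W$ smooth, we use the following facts freely, cf.\ \cite[Section 2.3]{KM}.
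\begin{itemize}
\item If $\Theta$ is effective near $p$ and $\operatorname{mult}_p\Theta\geq\dim W$, then $p\in\Nklt(W,\Theta)$.
\item If $\Theta$ has simple normal crossing support, then $\Nklt(W,\Theta)$ is the union of the components of coefficient at least $1$. If moreover the coefficients lie in $[0,1-\delta)$, then $(W,\Theta)$ is $\delta$-klt.
\item If $\mu:Y\to W$ is smooth, then $\Nklt(Y,\mu^*\Theta)=\mu^{-1}\Nklt(W,\Theta)$, because a log resolution pulls back to a log resolution.
\end{itemize}

\begin{notation}\label{not}
In Sections 1, 3 and 5, $(X,\Delta)$ is an $\epsilon$-klt weak log $\QQ$-Fano threefold and $L=-(K_X+\Delta)$. For a projective log resolution $\pi:W\to X$ we write
\[
H=\pi^*L,\qquad K_W+\Gamma=\pi^*(K_X+\Delta)=-H.
\]
Thus $H$ is nef and big, the coefficients of $\Gamma$ are less than $1-\epsilon$, and the components of $\Gamma$ with negative coefficient are $\pi$-exceptional. We denote the positive part of $\Gamma$ by $\Gamma^+$.
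\end{notation}

The first lemma is the form in which we use the Connectedness Lemma of Koll\'ar and Shokurov.

\begin{lemma}\label{con}
Let $D\sim_\QQ tH$ be an effective $\QQ$-divisor on $W$, where $0<t<1$. Then $Z=\Nklt(W,\Gamma+D)$ is connected, and so is its intersection with each fiber of $\pi$.
\end{lemma}

\begin{proof}
The general statement \cite[Theorem 17.4]{FA} is the following. Let $f:V\to U$ be a projective morphism of normal varieties with connected fibers. Assume that $-(K_V+\Theta)$ is $f$-nef and $f$-big, and that the components of $\Theta$ with negative coefficient have images of codimension at least two. Then $\Nklt(V,\Theta)$ meets each fiber of $f$ in a connected set.

Applied to $\pi$, this gives the second assertion. Since $D\sim_\QQ t\pi^*L$, we have $D=\pi^*\pi_*D$, so $\pi(Z)=\Nklt(X,\Delta+\pi_*D)$. This set is connected, by the general statement for $X\to\operatorname{Spec}\CC$. The proper map $Z\to\pi(Z)$ has connected fibers, so $Z$ is connected.
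\end{proof}

The second lemma is a special case of inversion of adjunction, which is itself a consequence of connectedness.

\begin{lemma}\label{inv}
Let $B$ be a smooth variety and $t$ a smooth point of a prime divisor $T\subset B$. Put $Y=\PP^1\times B$, $\Sigma=\PP^1\times T$ and $Y_t=\PP^1\times\{t\}$. Let $\Phi$ be an effective $\QQ$-divisor on $Y$ such that $Y_t\not\subseteq\Supp\Phi$ and the coefficients of $\Phi|_{Y_t}$ are less than $1$. Then $(Y,\Phi+\lambda\Sigma)$ is klt near $Y_t$ for $0\leq\lambda<1$.
\end{lemma}

\begin{proof}
After shrinking $B$ around $t$, there is a chain of smooth varieties $Y_t=\Sigma_0\subset\dots\subset\Sigma_{k-1}=\Sigma\subset\Sigma_k=Y$, each a divisor in the next. By \cite[Theorem 5.50]{KM}, if $(\Sigma_i,\Phi|_{\Sigma_i})$ is klt near $Y_t$, then $(\Sigma_{i+1},\Sigma_i+\Phi|_{\Sigma_{i+1}})$ is plt near $Y_t$. The latter pair becomes klt there when the coefficient of $\Sigma_i$ is lowered. The lemma follows by induction on $i$.
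\end{proof}

\section{A Guiding Example}

\begin{example}\label{cone}
For $d\geq2$, let $\pi:\FF_d\to X$ contract the negative section $\sigma$ of the Hirzebruch surface. Let $S$ be a fiber of the ruling and $F=\pi(S)$. Then
\[
\pi^*K_X=K_{\FF_d}+\Big(1-\frac2d\Big)\sigma,\qquad \pi^*F=S+\frac1d\sigma,\qquad -K_X\sim\omega F,
\]
where $\omega=d+2$. So $X$ is an $\epsilon$-klt del Pezzo surface for $\epsilon=1/d$, and $K_X^2=\Vol(-K_{\FF_d})=d+4+4/d$.

One can bound $\omega$ in terms of $\epsilon$ without knowing the coefficients above. Two fibers $S_1,S_2$ are disjoint, so by connectedness $\sigma$ must be a non-klt place of $(X,\pi(S_1)+\pi(S_2))$. As $X$ is $\epsilon$-klt, the coefficient of $\sigma$ in $\pi^*F$ exceeds $\epsilon/2$. Hence $2=-K_{\FF_d}\cdot S\geq\omega\,\pi^*F\cdot S>\omega\epsilon/2$.
\end{example}

For a threefold we reach a similar picture in three steps.
\begin{itemize}
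\item If the volume is large, some effective $D\sim_\QQ L/\omega$, with $\omega$ large, is non-klt at two very general points. These points are joined by a chain of curves in the non-klt locus.
\item Rational curves of low degree meeting this chain sweep out a divisor $F\leq D$, which moves in a pencil.
\item Two members of the pencil are used as in the example, and the final intersection number is computed on a surface.
\end{itemize}

\section{Covering Families of Free Curves}

Fix any log resolution $\pi:W\to X$ as in Notation \ref{not}.

\begin{lemma}\label{family}
There are a smooth variety $B$ and a smooth morphism $\mu:Y=\PP^1\times B\to W$ such that, for every fiber $Y_b=\PP^1\times\{b\}$,
\begin{enumerate}
\item $C_b=\mu(Y_b)$ is a curve and $\mu^*H\cdot Y_b\leq6$;
\item $Y_b\not\subseteq\Supp\mu^*\Gamma^+$, and the coefficients of $\mu^*\Gamma^+|_{Y_b}$ are less than $1-\epsilon$.
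\end{enumerate}
\end{lemma}

\begin{proof}
A general complete intersection curve in $X$ avoids the image of the exceptional locus of $\pi$. Its preimage $C\subset W$ therefore satisfies
\[
-K_W\cdot C=(H+\Gamma)\cdot C\geq H\cdot C>0.
\]
As $H$ is nef, the bend and break theorem of Miyaoka and Mori (\cite{MM}, \cite[II.5.8]{Kol}) gives, through each point of $C$, a rational curve of $H$-degree at most $2\dim W\cdot(H\cdot C)/(-K_W\cdot C)\leq6$.

Rational curves through a very general point of $W$ are free \cite[II.3.11]{Kol}, so one of these curves is free. Let $B$ be the component containing it in the space of free morphisms $\PP^1\to W$. Then $B$ is smooth, the evaluation map $\mu$ is smooth \cite[II.3.5.4]{Kol}, and (1) holds. By smoothness of $\mu$, the coefficients of $\mu^*\Gamma^+$ are less than $1-\epsilon$. Shrinking $B$ until $\Supp\mu^*\Gamma^+$ is \'etale over $B$ gives (2).
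\end{proof}

The next lemma is the heart of the paper. It turns a non-klt curve into a non-klt divisor.

\begin{lemma}\label{sweep}
Let $D\sim_\QQ H/\omega$ be an effective $\QQ$-divisor on $W$ with $\omega>6/\epsilon$, and let $b\in B$. Suppose that $\Nklt(W,\Gamma+D)$ contains an irreducible curve $V\neq C_b$ which meets $C_b$. Then $C_b$ lies in a component of $D$ of coefficient at least $1$.
\end{lemma}

\begin{proof}
Let $V'$ be an irreducible component of $\mu^{-1}(V)$ meeting $Y_b$. Since $\mu$ is smooth, $V'$ has codimension two in $Y$ and lies in $\Nklt(Y,\mu^*(\Gamma+D))$. Since $V\neq C_b$, the nonempty set $V'\cap Y_b$ is finite. Hence $V'$ is generically finite over its image $T\subset B$, and $T$ is a prime divisor containing $b$. Put $\Sigma=\PP^1\times T$ and write
\[
\mu^*D=\lambda\Sigma+D',\qquad\lambda\geq0,\quad D'\geq0,\quad\Sigma\not\subseteq\Supp D'.
\]
Let $t\in T$ be general, so that $Y_t\not\subseteq\Supp D'$. As $\Sigma$ is pulled back from $B$, we have $\Sigma\cdot Y_t=0$, and so
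\[
D'\cdot Y_t=\mu^*D\cdot Y_t\leq6/\omega<\epsilon.
\]
Therefore $\Phi=\mu^*\Gamma^++D'$ restricts to a divisor on $Y_t$ with coefficients less than $1$. On the other hand $(Y,\Phi+\lambda\Sigma)$ is not klt near $Y_t$, because $\Phi+\lambda\Sigma\geq\mu^*(\Gamma+D)$ and $V'$ meets $Y_t$. Lemma \ref{inv} gives $\lambda\geq1$.

Thus $\Sigma$ is a component of $\mu^*D$. As $\mu$ is smooth, $\Sigma$ dominates a component of $D$ with the same coefficient $\lambda$. This component contains $C_b$, since $b\in T$.
\end{proof}

\section{Log Del Pezzo Surfaces}

The constants $M$ and $R$ enter the proof of Theorem B only through the following lemma.

\begin{lemma}\label{surface}
Let $S$ be a smooth projective surface, and let $\Gamma$ and $G$ be $\QQ$-divisors supported on a common simple normal crossing curve. Assume that the coefficients of $\Gamma$ are less than $1-\epsilon$, that $G$ is effective, nef and big, and that $K_S+\Gamma+\omega G\equiv0$ for a rational number $\omega>2$. Assume also that
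\begin{enumerate}
\item[(a)] some coefficient of $\Gamma+2G$ is at least $1$;
\item[(b)] $G\cdot C=0$ for each curve $C$ with negative coefficient in $\Gamma+2G$.
\end{enumerate}
Then $\omega<4MR/\epsilon+2$.
\end{lemma}

\begin{proof}
Choose a rational number $c$ with $\epsilon/2<c<1-\epsilon/2$ such that all coefficients of $\Gamma$ are at most $c-\epsilon/2$. Let $\Xi$ be obtained from $\Gamma+2G$ by moving each coefficient to the nearest point of $[0,c]$, and write
\[
\Gamma+2G=\Xi+P-N
\]
with $P,N\geq0$ having no common component. Then $(S,\Xi)$ is $\epsilon/2$-klt, $P\neq0$ by (a), and each component of $P$ has coefficient greater than $\epsilon/4$ in $G$. Put
\[
J=K_S+\Xi+(\omega-2)G\equiv N-P.
\]

We claim that $J$ is not pseudo-effective. By (b) and the Hodge index theorem, the components of $N$ have a negative definite intersection matrix. So, given an ample divisor $A$, there is a $\QQ$-divisor $N_1\geq0$ supported on $\Supp N$ such that $A+N_1$ has degree zero on each of them. Then $A+N_1$ is nef and $(A+N_1)\cdot J\leq-A\cdot P<0$, which proves the claim.

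Run the $J$-minimal model program. Nef divisors on surfaces stay nef under birational pushforward. Hence each $J$-negative extremal ray that occurs is also $(K+\Xi)$-negative, so it can be contracted, and birational contractions preserve the $\epsilon/2$-klt condition. By the claim, the program ends with a birational morphism $S\to S'$ and a $J'$-negative extremal contraction $S'\to U$ with $\dim U\leq1$. Here primes denote pushforwards.

If $U$ is a curve, let $\ell$ be a general fiber, so that $-K_{S'}\cdot\ell=2$. If $U$ is a point, then $S'$ is an $\epsilon/2$-klt del Pezzo surface with $\rho(S')=1$, and we let $\ell=-rK_{S'}$, where $r\leq R$ is the Cartier index of $K_{S'}$. In both cases $\ell$ is a nef Cartier divisor with
\[
-K_{S'}\cdot\ell\leq MR,\qquad J'\cdot\ell<0.
\]
Since $J'\equiv N'-P'$, some component of $P'$ has positive intersection with $\ell$. This intersection number is an integer, so $G'\cdot\ell>\epsilon/4$. Using $J'\cdot\ell<0$ once more, we get
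\[
(\omega-2)\frac\epsilon4<(\omega-2)\,G'\cdot\ell<-(K_{S'}+\Xi')\cdot\ell\leq MR.\qedhere
\]
\end{proof}

The rest of this section proves Theorem A and justifies the values \eqref{constants}.

\begin{theorem}\label{I}
Every $\epsilon$-klt weak log del Pezzo surface $(X,\Delta)$ has $(K_X+\Delta)^2\leq\max\{9,2/\epsilon+6\}$. The order $1/\epsilon$ cannot be lowered.
\end{theorem}

\begin{proof}
We follow \cite{J13} and \cite[Corollary 4.5]{J14}. The crepant pullback of $\Delta$ to the minimal resolution is effective, so we may take $X$ smooth. If $C$ is an irreducible curve with $C^2<0$ and coefficient $a$ in $\Delta$, then
\begin{equation}\label{self}
-2\leq(K_X+C)\cdot C\leq(K_X+\Delta)\cdot C+(1-a)C^2\leq\epsilon C^2.
\end{equation}
The divisor $-K_X$ is big, and $H^1(X,\OO_X)=0$ by Kawamata-Viehweg vanishing, so $X$ is rational. If $X=\PP^2$, the volume is at most $9$. Otherwise there is a birational morphism $X\to\FF_d$, and \eqref{self} gives $d\leq2/\epsilon$. Pushing sections forward, we find
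\[
(K_X+\Delta)^2\leq\Vol(-K_X)\leq\Vol(-K_{\FF_d}).
\]
The last volume is $8$ for $d\leq1$, and $d+4+4/d\leq2/\epsilon+6$ for $d\geq2$. Example \ref{cone} proves the second assertion.
\end{proof}

\begin{remark}\label{index}
Theorem \ref{I} gives the value of $M$ in \eqref{constants}. The value of $R$ is obtained as in \cite{Lai}. Let $S$ be an $\epsilon/2$-klt del Pezzo surface. Its minimal resolution has Picard number at most $128\cdot2^5/\epsilon^5$ by \cite[Theorem 1.8]{AM}, and the exceptional curves $E_i$ satisfy $-E_i^2\leq4/\epsilon$ by \eqref{self}. Put $r=|\det(E_i\cdot E_j)|$. The pullback of $rK_S$ is integral by Cramer's rule, so $rK_S$ is Cartier, as $S$ has rational singularities. Finally $r\leq\prod_i(-E_i^2)$ by Hadamard's inequality.
\end{remark}

\section{Log Fano Threefolds}

We return to Notation \ref{not}. We say that a prime divisor $F$ on $X$ \emph{moves} if $h^0(X,\OO_X(F))\geq2$.

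\subsection{Construction of a pencil}

\begin{proposition}\label{divisor}
Let $\omega>6/\epsilon$ be a rational number with $L^3>54\omega^3$. Then there are a $\QQ$-divisor $D_X\sim_\QQ L/\omega$ on $X$ and a moving prime divisor $F$ such that $D_X\geq F$.
\end{proposition}

\begin{proof}
Take a log resolution $W$ and a family $\mu:Y\to W$ as in Lemma \ref{family}. By Kawamata-Viehweg vanishing and the rationality of klt singularities, $H^1(W,\OO_W)=0$. Hence $\operatorname{Pic}(W)$ and its quotient $\operatorname{Cl}(X)$ are countable. A prime divisor which does not move is determined by its class, so there are only countably many of them.

Choose a point $p$ of the open set $\mu(Y)$ outside the preimages of these divisors, outside $\Supp\Gamma$, and outside the exceptional locus of $\pi$. Choose $b\in B$ with $p\in C_b$, and a point $q\in W$ outside $C_b\cup\Supp\Gamma$.

Vanishing to order $3m$ at $p$ and $q$ imposes at most $2\binom{3m+2}{3}=9m^3+O(m^2)$ linear conditions. For sufficiently divisible $m$ we have
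\[
h^0(W,mH/\omega)=\frac{L^3}{6\omega^3}\,m^3+O(m^2),\qquad\text{and}\qquad\frac{L^3}{6\omega^3}>9.
\]
So there is an effective $D\sim_\QQ H/\omega$ with multiplicity at least $3$ at both $p$ and $q$.

The projective set $\Nklt(W,\Gamma+D)$ contains $p$ and $q$, and it is connected by Lemma \ref{con}. It therefore contains a chain of irreducible curves leading from $p\in C_b$ to $q\notin C_b$. The first curve of the chain which differs from $C_b$ meets $C_b$. By Lemma \ref{sweep}, some component of $D$ of coefficient at least $1$ passes through $p$. By the choice of $p$, its image $F\subset X$ is a divisor which moves. Take $D_X=\pi_*D$.
\end{proof}

\subsection{The volume bound}

\begin{proposition}\label{pencil}
Let $\omega>2$ be a rational number. Suppose that $D_X\sim_\QQ L/\omega$ and that $D_X\geq F$ for a moving prime divisor $F$. Then $\omega<4MR/\epsilon+2$.
\end{proposition}

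\begin{proof}
Pick a nonconstant rational function $\varphi\in H^0(X,\OO_X(F))$. Let $\pi:W\to X$ now be a log resolution of $(X,\Delta+D_X)$ on which $\varphi$ defines a morphism $g:W\to\PP^1$. The divisor $D_X+\operatorname{div}\varphi$ is effective, and hence so is its pullback $\pi^*D_X+g^*(0)-g^*(\infty)$. As $g^*(0)$ and $g^*(\infty)$ are disjoint,
\[
E:=\pi^*D_X-g^*(\infty)\geq0.
\]
Let $S_1,S_2$ be general fibers of $g$ and put $\Theta=\Gamma+2E$. The divisor $\Theta+S_1+S_2$ has simple normal crossing support. Its non-klt locus $Z$ is thus the union of $S_1$, $S_2$ and the components of $\Theta$ of coefficient at least $1$. Lemma \ref{con} applies to $Z$, because $2E+S_1+S_2\sim_\QQ2H/\omega$.

Let $S$ be a connected component of $S_1$ and put $G=E|_S\sim_\QQ H|_S/\omega$. Since $S_1$ is general, $S$ is smooth and transverse to all strata of $\Supp\Gamma\cup\Supp E$, the map $\pi|_S$ is birational onto its image, and $G$ is effective, nef and big. From $K_S=K_W|_S$ we get $K_S+\Gamma|_S+\omega G\equiv0$. It remains to check (a) and (b) of Lemma \ref{surface} for $\Gamma|_S+2G=\Theta|_S$.

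(a) The set $Z$ is connected, and $S$ is disjoint from the rest of $S_1\cup S_2$. So $S$ meets a component of $\Theta$ of coefficient at least $1$.

(b) Let $C$ be a curve with negative coefficient in $\Theta|_S$. It lies in a unique component $Q$ of $\Theta$. This component has negative coefficient in $\Gamma$, so it is $\pi$-exceptional. Suppose that $G\cdot C>0$. Then $\pi(C)$ is a curve, and so $\pi(Q)=\pi(C)$. The image of
\[
(\pi,g):Q\longrightarrow\pi(C)\times\PP^1
\]
is closed and irreducible, contains $\pi(C)\times g(S_1)$, and dominates $\PP^1$. It is therefore the whole surface. In particular, every fiber of $\pi$ over $\pi(C)$ meets $S_2$.

Let $w\in C$ be general. Near $w$ the set $Z$ coincides with $S$, and $w$ lies on none of the finitely many curves contracted by $\pi|_S$. Thus $w$ is an isolated point of $Z\cap\pi^{-1}(\pi(w))$. This set also contains a point of $S_2$, which contradicts Lemma \ref{con}.
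\end{proof}

\begin{theorem}\label{II}
Every $\epsilon$-klt weak log $\QQ$-Fano threefold $(X,\Delta)$ has
\[
(-(K_X+\Delta))^3\leq54\Big(\frac{4MR}{\epsilon}+2\Big)^3=\frac14\Big(\frac{24MR}{\epsilon}+12\Big)^3.
\]
If $X$ is $\QQ$-factorial and $\rho(X)=1$, then the same bound holds for $-K_X^3$.
\end{theorem}

\begin{proof}
If the inequality fails, there is a rational number $\omega>4MR/\epsilon+2$ with $L^3>54\omega^3$. As $MR\geq9$, we have $\omega>6/\epsilon$. The divisors given by Proposition \ref{divisor} then contradict Proposition \ref{pencil}.

If $X$ is $\QQ$-factorial and $\rho(X)=1$, then $\Delta$ is $\QQ$-Cartier and nef. So $(X,0)$ is an $\epsilon$-klt log $\QQ$-Fano threefold, and the first assertion applies to it.
\end{proof}

\begin{remark}
Lemma \ref{sweep} relies on the curve $V$ having codimension two, so that meeting $V$ is a divisorial condition on the free curves. Unlike the method of \cite{B22}, the argument as written is therefore confined to threefolds.
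\end{remark}

\end{document}
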